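\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Balanced allocation: The optimal tradeoff between\\ memory, choice and load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ balls arrive one at a time, each to be placed in one of two bins drawn at random from $n$ bins. With unlimited memory, the maximum load can be reduced from ${\sim}\log n/\log\log n$ to $O(\log\log n)$. What can be done with $M$ bits? Benjamini and Makarychev, and independently Alon, Gurel-Gurevich and Lubetzky, proved that the load is $\Omega(\delta\log n/\log\log n)$ when $M=n^{1-\delta}$.

We prove that for every algorithm with $M=o(n\log\log n/\log n)$ bits, the maximum load is at least $\log n/\log\log n$ with high probability. So the second choice does not even improve the leading constant. With $n/(2\log^4 n)$ bits, it saves at most seven balls over random placement. More generally, for $2\le k\le n$ choices and $M\ge\log^2 n$ bits, we show that the optimal maximum load is
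\[
\Theta\Bigl(1+\frac{\log\log n}{\log k}+\min\Bigl\{\frac{n}{kM},\ \frac{\log n}{\log\log n}\Bigr\}\Bigr).
\]
\end{abstract}

\section{Introduction}

When $n$ balls are thrown independently and uniformly into $n$ bins, the fullest bin receives ${\sim}\log n/\log\log n$ of them with high probability (w.h.p.). Now offer every ball $k\ge2$ random bins, and place it in the emptiest one. Azar, Broder, Karlin and Upfal~\cite{ABKU} proved that the maximum load drops to $\log_k\log n+O(1)$, and that no online rule does better.

To follow this rule, one has to know the loads. Think of a dispatcher that routes jobs to $n$ servers and never hears back from them. It has to keep the counts itself, and this takes order $n$ bits. How well can it do with only $M\ll n$ bits?

Some savings are possible. Benjamini and Makarychev~\cite{BM} observed that one counter per cluster of $\log\log n$ bins is enough to keep the load $O(\log\log n)$ with two choices. This uses $O(n\log\log\log n/\log\log n)$ bits. Their main theorem says that with two choices and $M=n^{1-\delta}$ bits, the maximum load is at least $\frac{\delta\log n}{2\log\log n}$ w.h.p. Independently, Alon, Gurel-Gurevich and Lubetzky~\cite{AGL} studied general $k$. For $M\ge\log n$, they proved the lower bounds
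\begin{equation}\label{eq:old}
(1+o(1))\frac{\log(n/M)}{\log\log(n/M)+\log k}
\qquad\text{and}\qquad
\Omega\Bigl(\log\log\frac{n}{kM}\Bigr).
\end{equation}
For $k=\Omega(\log n)$ and $M=\Omega(\log^2n)$, they also achieved load $O(1+n/(kM))$.

To our knowledge these are the best bounds to date, and they leave exponential gaps. For $k=2$ and $M=n/\log n$, they place the optimal load anywhere between order $\log\log n$ and order $\log n/\log\log n$. The same is true for $k=M=n^{1/3}$. The arguments of~\cite{AGL,BM} face a real barrier. They apply even to algorithms that receive, before every step, $M$ fresh bits of advice from someone who sees all the loads. With $n^{1-\delta}$ bits of such advice, load $O(\delta\log n/\log\log n)$ is attainable~\cite[Theorem~1.2]{BM}.

In this paper, we close these gaps for algorithms that maintain their own memory, which is the ``computational model'' of~\cite{BM}. The algorithm has a state in $\{0,1\}^M$, where $M\ge1$. At step $t$, it is offered $k$ independent uniformly random bins. It selects one of them and a new state, as an arbitrary function of the offered bins, the old state, the time $t$, and a random string that is independent of all the offers. We do not charge for the clock, the random string, or the computation within a step.

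Logarithms are natural unless a base is shown, and $n$ is sufficiently large. All asymptotic statements are uniform in $k$, $M$ and the algorithm. Let $L^*\sim\log n/\log\log n$ be the largest integer with $L^*!\le n$. Our main result is the following lower bound.

\begin{theorem}\label{thm:main}
Consider any algorithm that places $n$ balls into $n$ bins with $k$ choices per ball and $M$ bits of memory.
\begin{enumerate}
\item[(1)] With probability $1-o(1)$, the maximum load is at least
\[
\min\Bigl\{\frac{n}{16000\,kM},\ \frac{\log n}{\log\log n}\Bigr\}.
\]
\item[(2)] If $kM\le n/\log^4n$, then with probability $1-o(1)$ the maximum load is at least $L^*-6$.
\end{enumerate}
\end{theorem}

For comparison, always taking the first offered bin gives load at most $L^*+1$, except with probability at most $n/(L^*+2)!=o(1)$. Thus, in the range of part~(2), memory and choice together save at most seven balls. In particular, for $k=2$ and $M=n^{1-\delta}$ with $\delta>0$ fixed, the constants $\delta/2$ of~\cite{BM} and $\delta$ of~\eqref{eq:old} are replaced by the optimal constant~$1$. By the advice algorithm mentioned above, the theorem does not extend to the advice model, so it separates the two models.

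Next, we give a matching algorithm for every number of choices. For $k=\Omega(\log n)$, a bound of this order is already in~\cite{AGL}.

\begin{theorem}\label{thm:tight}
Let $2\le k\le n$ and $M\ge\log^2n$. There is a deterministic algorithm with $k$ choices and $M$ bits of memory, using no clock, whose maximum load is w.h.p.\ at most
\[
\log_k\log n+O\Bigl(1+\frac{n}{kM}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:all}
For $2\le k\le n$ and $M\ge\log^2n$, the smallest maximum load that can be guaranteed w.h.p.\ is
\[
\Theta\Bigl(1+\log_k\log n+\min\Bigl\{\frac{n}{kM},\ \frac{\log n}{\log\log n}\Bigr\}\Bigr).
\]
\end{corollary}

For example, with two choices, load $O(\log\log n)$ is possible if and only if $M=\Omega(n/\log\log n)$, and load $o(\log n/\log\log n)$ is possible if and only if $M=\omega(n\log\log n/\log n)$.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tight} contains the proofs of Theorem~\ref{thm:tight} and Corollary~\ref{cor:all}.

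\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As in~\cite{BM}, we split the process into phases. As in~\cite{AGL}, we use the number of choices only through the fact that a ball lands in a given set $S$ with probability at most $k|S|/n$. Both papers take a union bound over the memory states, which stops working once the heavy bins are few enough to be listed in $M$ bits. Instead, we condition on the states at the ends of the phases. This makes the phases independent. It is the rectangle property of communication protocols, long used in streaming lower bounds~\cite{AMS}. Many bins then have a fair chance of receiving a ball in each of $L$ different phases.

To conclude that some bin actually does so, we must control the correlations between bins within a phase. We begin with two claims that serve this purpose. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy.

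Call a distribution $\nu$ on $\{0,1\}^n$ \emph{$\kappa$-regular} if, for $V\sim\nu$ and every finitely valued random variable $Z$ jointly distributed with $V$,
\begin{equation}\label{eq:regular}
\sum_{i=1}^n I(V(i);Z)\le\kappa\, I(V;Z).
\end{equation}
Inequalities of this form define the multipartite hypercontractivity ribbon~\cite{BG}, and are closely related to Brascamp--Lieb inequalities~\cite{CC}. Our first claim splits any distribution into regular ones at a small cost in entropy. It is in the spirit of the pinning lemma~\cite{Mon,RT} and of Eldan's decomposition~\cite{Eld}, which control covariances. The convex envelope used in its proof is a familiar tool for such inequalities; see~\cite{AGKN}.

\begin{claim}\label{cl:decomp}
Let $\kappa>0$, and let $\mu$ be a distribution on $\{0,1\}^n$ with marginals $\mu^{(1)},\dots,\mu^{(n)}$. Then $\mu$ is a finite mixture $\sum_a c_a\nu_a$ of $\kappa$-regular distributions, with all $c_a>0$, such that
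\[
\sum_a c_aD(\nu_a\|\mu)\le\frac1\kappa\sum_{i=1}^nH(\mu^{(i)}).
\]
\end{claim}

\begin{proof}
The function $g(\nu)=\sum_iH(\nu^{(i)})-\kappa H(\nu)$ is continuous on the simplex of distributions on $\{0,1\}^n$. Hence the convex hull of its graph is compact. So among all finite mixtures $\mu=\sum_ac_a\nu_a$ with positive weights, there is one that minimizes $\sum_ac_ag(\nu_a)$. We take this mixture.

Let $V\sim\nu_a$, and let $Z$ be as in~\eqref{eq:regular}. Splitting $\nu_a$ into the conditional laws of $V$ given $Z$ produces another mixture equal to $\mu$. By minimality,
\[
\sum_iH(V(i)\mid Z)-\kappa H(V\mid Z)\ge\sum_iH(V(i))-\kappa H(V).
\]
This is~\eqref{eq:regular}, so $\nu_a$ is $\kappa$-regular.

Comparing with the trivial mixture, we get $\sum_ac_ag(\nu_a)\le g(\mu)$. Since entropies are nonnegative, it follows that
\[
\kappa\sum_ac_aD(\nu_a\|\mu)=\kappa\Bigl(H(\mu)-\sum_ac_aH(\nu_a)\Bigr)\le\sum_iH(\mu^{(i)}).\qedhere
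\]
\end{proof}

The second claim combines the known tensorization of~\eqref{eq:regular} (see~\cite{BG}) with an entropy argument of the kind used for read-$k$ families~\cite{GLSS}. We prove both steps.

\begin{claim}\label{cl:conc}
Let $V_1,\dots,V_R$ be independent random vectors in $\{0,1\}^n$ with $\kappa$-regular laws. Let $\pi_i=\Pr(\sum_rV_r(i)\ge L)$. Then
\[
\Pr\Bigl(\sum_rV_r(i)<L\text{ for all }i\Bigr)\le\exp\Bigl(1-\frac1\kappa\sum_{i=1}^n\pi_i\Bigr).
\]
\end{claim}

\begin{proof}
Let $Z$ be the indicator of the event on the left, and let $q$ be its probability. We may assume that $q>0$. Write $C_i=(V_1(i),\dots,V_R(i))$ and $V_{<r}=(V_1,\dots,V_{r-1})$. By independence, and because conditioning does not increase entropy,
\begin{align*}
I(C_i;Z)&=\sum_r\bigl[H(V_r(i))-H(V_r(i)\mid Z,V_1(i),\dots,V_{r-1}(i))\bigr]\\
&\le\sum_r\bigl[H(V_r(i))-H(V_r(i)\mid Z,V_{<r})\bigr]=\sum_rI(V_r(i);Z\mid V_{<r}).
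\end{align*}
Conditioning on a value of $V_{<r}$ does not change the law of $V_r$, so \eqref{eq:regular} applies conditionally. Summing over $i$, we obtain
\[
\sum_iI(C_i;Z)\le\kappa\sum_rI(V_r;Z\mid V_{<r})\le\kappa H(Z)\le\kappa q\log(e/q).
\]
On the other hand, given $Z=1$, the vector $C_i$ lies in a set whose unconditional probability is $1-\pi_i$. Therefore
\[
I(C_i;Z)\ge q\,D\bigl(\operatorname{law}(C_i\mid Z=1)\,\big\|\operatorname{law}(C_i)\bigr)\ge q\log\frac1{1-\pi_i}\ge q\pi_i.
\]
Thus $\sum_i\pi_i\le\kappa\log(e/q)$, as required.
\end{proof}

We now return to balls and bins. Both parts of the theorem follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $1/\log n\le\gamma\le1/20$. Let $L$ be an integer such that $1\le L\le\frac12\log n$ and $kML\le\gamma^3n$. Then, for every algorithm, the probability that the maximum load is less than $L$ is at most
\[
\frac{2}{\log n}+\exp\Bigl(1-\frac{(1-7\gamma)^L\,n}{4\,L!\,\log^5n}\Bigr).
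\]
\end{lemma}

\begin{proof}
By fixing the random string, we may assume that the algorithm is deterministic. Set
\[
\tau=\lceil M/\gamma\rceil,\qquad R=\lfloor n/\tau\rfloor,\qquad\eta=\gamma/L,\qquad\kappa=\log^3n.
\]
Our assumptions give
\begin{equation}\label{eq:params}
20\le\tau\le1.05\,M/\gamma\le\gamma n,\qquad(1-\gamma)n\le R\tau\le n,\qquad RM\le\gamma n.
\end{equation}
Split the first $R\tau$ steps into $R$ phases of $\tau$ steps each. Let $V_r(i)=1$ if bin $i$ receives a ball in phase $r$, and let $V_r(i)=0$ otherwise. Let $\mathcal A$ be the event that $\sum_rV_r(i)<L$ for every $i$. It suffices to bound $\Pr(\mathcal A)$.

\medskip\noindent\emph{Step 1: making the phases independent.}
Let $s_0$ be the initial state. For a sequence of states $s=(s_1,\dots,s_R)$, let $\mathcal E_s$ be the event that the state at the end of phase $r$ is $s_r$ for every $r$. There are $2^{RM}\le2^{\gamma n}$ such sequences. So those with $\Pr(\mathcal E_s)<e^{-\gamma n}$ have total probability at most $(2/e)^{\gamma n}$. From now on, fix $s$ with $\Pr(\mathcal E_s)\ge e^{-\gamma n}$.

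Consider running phase $r$ alone, from the state $s_{r-1}$, on fresh random offers. Let $P_r$ be the law of $V_r$ in this run, and let $w_r$ be the probability that the run ends in $s_r$. The event $\mathcal E_s$ says exactly that, for each $r$, the offers of phase $r$ lead from $s_{r-1}$ to $s_r$. These are $R$ conditions on disjoint sets of independent offers. Hence $\Pr(\mathcal E_s)=\prod_rw_r$. Moreover, on $\mathcal E_s$ the vector $V_r$ is a function of the offers of phase $r$ only. So given $\mathcal E_s$, the vectors $V_1,\dots,V_R$ are independent, and their laws $\mu_1,\dots,\mu_R$ satisfy
\begin{equation}\label{eq:density}
\mu_r(v)\le P_r(v)/w_r\quad\text{for all }v,\qquad\text{where}\quad\sum_r\log(1/w_r)\le\gamma n.
\end{equation}
This is the step that fails in the advice model.

\medskip\noindent\emph{Step 2: making the phases regular.}
Each $V_r$ has at most $\tau$ ones. A Bernoulli variable with mean $p$ has entropy at most $p\log(e/p)$, and this function is concave and increasing on $[0,1]$. Therefore
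\[
\sum_iH(\mu_r^{(i)})\le\tau\log(en/\tau)\le\tau\log n.
\]
Decompose each $\mu_r$ by Claim~\ref{cl:decomp}. Independently for each $r$, draw a component $\nu_r$ according to the mixture weights. Then
\begin{equation}\label{eq:mixture}
\Pr(\mathcal A\mid\mathcal E_s)=\E\bigl[(\nu_1\otimes\dots\otimes\nu_R)(\mathcal A)\bigr],
\end{equation}
and
\[
\E\sum_rD(\nu_r\|\mu_r)\le\frac{R\tau\log n}{\kappa}\le\frac{\gamma n}{\log n}.
\]
By Markov's inequality, $\sum_rD(\nu_r\|\mu_r)\le\gamma n$ except with probability at most $1/\log n$. Fix components with this property. By~\eqref{eq:density},
\begin{equation}\label{eq:budget}
\sum_rD(\nu_r\|P_r)\le\sum_r\bigl[D(\nu_r\|\mu_r)+\log(1/w_r)\bigr]\le2\gamma n.
\end{equation}

\medskip\noindent\emph{Step 3: most balls remain unpredictable.}
Let $p_r(i)$ be the probability that $V_r(i)=1$ under $\nu_r$, and let $S_r=\{i:p_r(i)>\eta\}$. Since $\sum_ip_r(i)\le\tau$, we have $|S_r|\le\tau/\eta$. Define
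\[
W_r=\tau-\sum_{i\notin S_r}V_r(i).
\]
This is the number of balls of phase $r$ that land either in $S_r$ or in a bin already used in that phase.

We first bound $W_r$ in the unconditioned run that defines $P_r$. Note that $S_r$ is now a fixed set. Whatever has happened earlier in that run, the next ball is counted in $W_r$ with probability at most
\[
\frac{k(|S_r|+\tau)}{n}\le\frac{k\tau}{n}\Bigl(\frac L\gamma+1\Bigr)\le1.05^2\,\frac{kML}{\gamma^2n}\le1.11\gamma.
\]
Hence $\E_{P_r}e^{W_r}\le(1+1.11(e-1)\gamma)^\tau\le e^{2\gamma\tau}$. By Jensen's inequality,
\[
\E_{\nu_r}W_r\le D(\nu_r\|P_r)+\log\E_{P_r}e^{W_r}.
\]
Summing over $r$ and using~\eqref{eq:budget}, we get $\sum_r\E_{\nu_r}W_r\le4\gamma n$. Put $\lambda_i=\sum_{r:\,i\notin S_r}p_r(i)$. Then, by~\eqref{eq:params},
\begin{equation}\label{eq:mass}
\sum_i\lambda_i=R\tau-\sum_r\E_{\nu_r}W_r\ge(1-5\gamma)n.
\end{equation}

\medskip\noindent\emph{Step 4: finding a heavy bin.}
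In this step, probabilities refer to $\nu_1\otimes\dots\otimes\nu_R$. For each $i$, the variables $V_1(i),\dots,V_R(i)$ are independent. If $\lambda_i\ge\log n$ for some $i$, then $L\le\lambda_i/2$, and the Chernoff bound gives $\Pr(\mathcal A)\le e^{-\lambda_i/8}\le n^{-1/8}$.

So assume that $\lambda_i<\log n$ for all $i$. Let $G=\{i:\lambda_i\ge1-6\gamma\}$. By~\eqref{eq:mass}, we have $|G|\log n+(1-6\gamma)n\ge(1-5\gamma)n$, and thus $|G|\ge n/\log^2n$.

Fix $i\in G$. We can choose numbers $0\le q_r\le\min\{p_r(i),\eta\}$ with $\sum_rq_r=1-6\gamma$. By monotonicity, $\pi_i=\Pr(\sum_rV_r(i)\ge L)$ is at least the probability that independent trials with success probabilities $q_r$ have exactly $L$ successes. Therefore
\[
\pi_i\ge\prod_r(1-q_r)\cdot\frac1{L!}\sum_{r_1,\dots,r_L\text{ distinct}}q_{r_1}\cdots q_{r_L}\ge\frac{(1-7\gamma)^L}{4\,L!}.
\]
Here we bounded the product using $1-x\ge4^{-x}$ for $0\le x\le1/2$. We bounded the sum one index at a time: after excluding fewer than $L$ indices, the remaining $q_r$ add up to at least $1-6\gamma-L\eta=1-7\gamma$. Claim~\ref{cl:conc} now gives
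\[
\Pr(\mathcal A)\le\exp\Bigl(1-\frac1{\log^3n}\cdot\frac n{\log^2n}\cdot\frac{(1-7\gamma)^L}{4\,L!}\Bigr).
\]

Finally, we average over the components, using~\eqref{eq:mixture}, and over $s$. The exceptional cases in Steps 1, 2 and 4 contribute at most $(2/e)^{\gamma n}+1/\log n+n^{-1/8}\le2/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\ell=\log n/\log\log n$ and $y=\min\{n/(16000kM),\ell\}$. There is nothing to prove if $y\le1$. Otherwise, take $L=\lceil y\rceil\le2y$ and $\gamma=1/20$. Then $kML\le n/8000=\gamma^3n$, so Lemma~\ref{lem:main} applies. Since $1-7\gamma\ge1/2$ and $\log(2L)\le\log(4\ell)\le\log\log n-1$, we have
\[
\log\frac{L!}{(1-7\gamma)^L}\le L\log(2L)\le(\ell+1)(\log\log n-1)\le\log n-\ell+\log\log n.
\]
So the maximum load is less than $L$ with probability at most
\[
\frac2{\log n}+\exp\Bigl(1-\frac{e^\ell}{4\log^6n}\Bigr)=o(1).
\]

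(2) Take $L=L^*-6$ and $\gamma=1/\log n$. Then $kML\le n/\log^3n=\gamma^3n$. Since $L\sim\log n/\log\log n$, we have $(1-7\gamma)^L\to1$ and $n/L!\ge L^*!/L!\ge L^6=\omega(\log^5n)$. The bound of Lemma~\ref{lem:main} is again $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:tight}}\label{sec:tight}

The algorithm combines three earlier ideas. Bins are grouped into clusters, as in~\cite{BM}. Only a few blocks of bins are tracked at a time, at different resolutions, and a block is replaced when it fills up, as in~\cite{AGL}. The number of balls that reach successive levels decays doubly exponentially, as in~\cite{ABKU}. We keep a single bit per cluster, and take all blocks from one cyclic pointer. The load is then governed by the total length of the blocks.

We first choose the parameters. Let $B=\max\{1,n/(kM)\}$ and
\[
\varphi(x)=\min\{x^2,\ k(x-5\log x)\}.
\]
For $x\ge100$ we have $5\log x\le x/4$, and so $\varphi(x)\ge3x/2$. Let $x_1=100$. Let $x_{j+1}=\min\{\varphi(x_j),\frac34\log n\}$, until the value $\frac34\log n$ is first reached. Call this term $x_{J-1}$, and add a last term $x_J=\frac98\log n$. Then
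\begin{equation}\label{eq:x}
x_{j+1}\le\varphi(x_j)\quad(1\le j<J),\qquad J=O(\log\log n),\qquad\sum_{j=1}^J\frac1{x_j}\le\frac1{25}.
\end{equation}
For each \emph{level} $j=1,\dots,J$, put
\[
\beta_j=e^{-x_j/k},\qquad\ell_j=\min\{n,\lceil2(1-\beta_j)n\rceil\},\qquad u_j=\ell_j-(1-\beta_j)n,\qquad b_j=\lceil Bx_j^2\rceil.
\]
We will use the inequalities
\begin{equation}\label{eq:lu}
\ell_j\le3x_jn/k,\qquad u_j\ge\beta_j\ell_j/2.
\end{equation}
The first holds because $1-\beta_j\le x_j/k$ and $k\le n$. For the second, note that $u_j=\beta_j\ell_j$ if $\ell_j=n$, and $u_j\ge\ell_j/2$ otherwise.

Now we describe the algorithm. Arrange the bins in a cycle, and keep a pointer into the cycle. At all times, each level has one \emph{window}. To open a window for level $j$, we take the next $\ell_j$ bins after the pointer and move the pointer past them. We divide these bins into $\lceil\ell_j/b_j\rceil$ consecutive clusters of size $b_j$ (the last may be smaller), all initially unmarked. Windows of different levels may overlap, and their marks are kept separately. At the start, we open one window for every level. Each ball is handled as follows.
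\begin{itemize}
\item Find the smallest $j$ such that some offered bin lies in an unmarked cluster of level $j$. Put the ball into the first such bin, and mark that cluster. We say that level $j$ \emph{accepts} the ball.
\item If level $j$ now has more than $u_j/b_j$ marked clusters, discard its window and open a new one.
\item If no level accepts the ball, put it into the first offered bin.
\end{itemize}

The algorithm stores the pointer, the starting points of the $J$ windows, and the marks. By~\eqref{eq:x} and~\eqref{eq:lu}, the number of bits is at most
\[
(J+1)\lceil\log_2n\rceil+\sum_j\Bigl\lceil\frac{\ell_j}{b_j}\Bigr\rceil\le O(\log n\log\log n)+\frac{3n}{kB}\sum_j\frac1{x_j}\le o(M)+\frac{3M}{25}\le M.
\]

It remains to bound the load. Let $\Lambda$ be the total length of all windows ever opened. The windows are consecutive arcs of the cycle, so each bin belongs to at most $\lceil\Lambda/n\rceil$ of them. A bin receives at most one ball through each window. Therefore the theorem follows from the next claim.

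\begin{claim}\label{cl:length}
W.h.p., every ball is accepted by some level, and $\Lambda/n\le\log_k\log n+O(B)$.
\end{claim}

\begin{proof}
When a ball arrives, the marked clusters of level $j$ contain at most $u_j$ bins. So the unmarked ones contain at least $(1-\beta_j)n$ bins. Given the past, all $k$ offers miss them with probability at most $\beta_j^k=e^{-x_j}$. Taking $j=J$, we see that all balls are accepted, except with probability at most $n\cdot n^{-9/8}=o(1)$.

Let $A_j$ be the number of balls accepted by level $j$. For $j\ge2$, such a ball has missed the unmarked clusters of level $j-1$. Hence $A_j$ is stochastically dominated by a binomial variable with mean $ne^{-x_{j-1}}\ge n^{1/4}$. By the Chernoff bound, w.h.p.\ $A_j\le2ne^{-x_{j-1}}$ for all $2\le j\le J$. Assume that this holds.

Every discarded window of level $j$ has accepted more than $u_j/b_j$ balls. So level $j$ opens at most $1+A_jb_j/u_j$ windows. By~\eqref{eq:lu},
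\begin{equation}\label{eq:Lambda}
\frac\Lambda n\le\sum_{j=1}^J\min\Bigl\{1,\frac{3x_j}k\Bigr\}+\sum_{j=1}^J\frac{2A_jb_je^{x_j/k}}n.
\end{equation}

Consider the second sum. Its first term is $O(B)$, since $A_1\le n$ and $x_1=100$. For $j\ge2$, the inequality $x_j\le\varphi(x_{j-1})$ gives $b_j\le2Bx_{j-1}^4$ and $e^{x_j/k}\le e^{x_{j-1}}x_{j-1}^{-5}$. So the $j$th term is at most $8B/x_{j-1}$, and the sum is $O(B)$ by~\eqref{eq:x}.

Now consider the first sum. The terms $j=J-1$ and $j=J$ contribute at most $2$. The sequence $x_1,\dots,x_{J-2}$ grows by a factor of at least $3/2$ at each step, so its terms with $x_j<k$ contribute at most $9$. Let $j_0,\dots,J-2$ be the remaining indices, if there are any. For $j_0\le j<J-2$ we have $x_j\ge k$, and hence
\[
x_{j+1}=\varphi(x_j)=kx_j\Bigl(1-\frac{5\log x_j}{x_j}\Bigr).
\]
Each factor in parentheses is at least $3/4$, and $x_j\ge100(3/2)^{j-1}$. So the product of these factors is at least an absolute constant $c>0$. It follows that $\log n\ge x_{J-2}\ge c\,k^{J-1-j_0}$. Thus the number $J-1-j_0$ of remaining indices is at most $\log_k\log n+O(1)$. Each of them contributes at most $1$ to the first sum in~\eqref{eq:Lambda}.
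\end{proof}

For the corollary, we also need the lower bound of Azar, Broder, Karlin and Upfal~\cite{ABKU} for unlimited memory. Since our $k$ may grow with $n$, we include their argument in a form that is uniform in $k$.

\begin{claim}\label{cl:abku}
For every online algorithm with $k\ge2$ choices, the maximum load is w.h.p.\ at least $h=\lfloor\log_k\log n\rfloor-4$.
\end{claim}

\begin{proof}
Assume that $h\ge1$. Let $\alpha_0=1$ and $\alpha_i=2^{-i-2}(\alpha_{i-1}/2)^k$. Then
\[
k^{-i}\log_2(1/\alpha_i)=\sum_{t=1}^i\frac{k+t+2}{k^t}\le\sum_{t\ge1}\frac{t+4}{2^t}=6.
\]
Since $k^h\le\frac1{16}\log n$, we have $\alpha_i\ge n^{-1/2}$ for $i\le h$.

Consider $h$ consecutive phases, where phase $i$ has $\lfloor n/2^i\rfloor$ balls. Suppose that at the start of phase $i$, at least $\alpha_{i-1}n$ bins have load at least $i-1$. As long as fewer than $\alpha_in$ bins have load at least $i$, at least $\alpha_{i-1}n/2$ bins have load exactly $i-1$. With probability at least $(\alpha_{i-1}/2)^k$, the next ball is offered only such bins, and then a new bin reaches load $i$. We have $\lfloor n/2^i\rfloor(\alpha_{i-1}/2)^k\ge2\alpha_in$. By comparison with a binomial variable and the Chernoff bound, the phase ends with at least $\alpha_in$ bins of load at least $i$, except with probability at most $e^{-\sqrt n/4}$. A union bound over the $h$ phases completes the proof.
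\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The maximum load is always at least $1$. Together with Theorem~\ref{thm:main}(1) and Claim~\ref{cl:abku}, this gives the lower bound. For the upper bound, use Theorem~\ref{thm:tight} if $n/(kM)\le\log n/\log\log n$, and always take the first offered bin otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} N.~Alon, O.~Gurel-Gurevich and E.~Lubetzky. Choice-memory tradeoff in allocations. \emph{Ann. Appl. Probab.} \textbf{20} (2010) 1470--1511.

\bibitem{AMS} N.~Alon, Y.~Matias and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. System Sci.} \textbf{58} (1999) 137--147.

\bibitem{AGKN} V.~Anantharam, A.~Gohari, S.~Kamath and C.~Nair. On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover. arXiv:1304.6133 (2013).

\bibitem{ABKU} Y.~Azar, A.~Z.~Broder, A.~R.~Karlin and E.~Upfal. Balanced allocations. \emph{SIAM J. Comput.} \textbf{29} (1999) 180--200.

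\bibitem{BG} S.~Beigi and A.~Gohari. On the duality of additivity and tensorization. arXiv:1502.00827 (2015).

\bibitem{BM} I.~Benjamini and Y.~Makarychev. Balanced allocation: Memory performance tradeoffs. \emph{Ann. Appl. Probab.} \textbf{22} (2012) 1642--1649.

\bibitem{CC} E.~A.~Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. arXiv:0710.0870 (2007).

\bibitem{Eld} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530 (2018).

\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} \textbf{47} (2015) 99--108.

\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications} \textbf{19} (2008) 385--403.

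\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms} (2012) 373--387.

\end{thebibliography}

\end{document}
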